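\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\e}{\epsilon}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Cm}{\mathcal{C}}
\newcommand{\Wm}{\mathcal{W}}
\newcommand{\es}{\emptyset}

\title{Exact versus Approximate Truthfulness\\ in Multidimensional Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether an auction in which no lie gains more than $\e$ can be replaced, at a small
cost in revenue, by one in which truth-telling is a dominant strategy. For a single bidder,
and for Bayesian incentive compatibility, this is possible with a loss polynomial in $\e$.
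Gonczarowski and Weinberg asked whether the same holds for dominant strategies, even with $n$
additive bidders, $m$ items and independent values.

We show that it does not. For every $T$, there are instances with $2T$ additive bidders and
$3T$ items in which an $\e$-truthful mechanism earns $\Omega(\e^{5/(3T+4)}/T^3)$ more than
every truthful-in-expectation mechanism. All values are independent, and each is supported on
at most two points. Hence no loss bound of the form $f(n,m)\,\e^\gamma$ holds, for any function
$f$ and any constant $\gamma>0$. In terms of the number of random values, our exponent is
optimal for two-point priors up to a constant factor.

On the positive side, we give a black-box reduction that makes any $\e$-truthful auction
exactly truthful. It does not use the prior, and it loses only
$\mathrm{poly}(n,m)\,\e^{1/3}$ on every smooth prior, even a correlated one.
\end{abstract}

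\section{Introduction}\label{intro}
Revenue-optimal auctions for several items rarely have a usable description, so they are
usually found by discretizing the values or by learning from samples. Both routes produce
mechanisms that are only {\em $\e$-truthful}: a bidder can gain by lying, though never more
than $\e$. The revenue of such a mechanism is computed assuming honest bids, and it may be
much smaller if bidders do lie. One would therefore like to restore exact truthfulness while
keeping most of the revenue.

This can be done if there is one bidder, or if one asks only for Bayesian incentive
compatibility (BIC). Gonczarowski and Weinberg~\cite{GW} used the latter fact to learn
near-optimal BIC auctions from polynomially many samples. For dominant strategies they
obtained only $\e$-truthful auctions, and they left the following question open.
\begin{quote}
Suppose that $n$ additive bidders have independent, bounded values for $m$ items. Can every
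$\e$-truthful mechanism be turned into a dominant-strategy truthful one with a revenue loss of
$\mathrm{poly}(n,m)\cdot\mathrm{poly}(\e)$?
\end{quote}
They ask for a transformation that uses polynomially many samples. We show that none exists,
even with full knowledge of the prior and unlimited computation.

\paragraph{Our results and techniques.}
Our reduction for smooth priors uses an idea in the work of Minooei and Swamy~\cite{MS} on covering problems. The
idea, which builds on~\cite{LS}, is that truthfulness in expectation depends only on the
{\em marginals} of the privately valued coordinates. One can thus design truthful marginals
first, and then find a lottery that matches them exactly by a procedure that need not be
truthful at all. Our lower-bound construction resembles their work in assembling a multidimensional mechanism from simple pieces on
overlapping parts of the instance, in each of which a player faces prices that he cannot
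influence.

In Section~\ref{smooth}, we use the idea of matching marginals to obtain a {\em black-box reduction} for
smooth priors (Theorem~\ref{smooththm}). We perturb the bids and let each bidder choose
optimally from the menu that the given mechanism offers him. These choices are truthful, but
they may conflict. We show that their marginals nevertheless stay close to those of the given
mechanism, at every bid profile. After slight scaling, they can therefore be matched exactly
using that mechanism's own outcomes.

Section~\ref{lower} contains our main result (Theorem~\ref{main}): for general product priors,
{\em no} reduction has a loss of the form $f(n,m)\,\e^\gamma$. The instance has one special
bidder, whose uncertainty about item $j$ shrinks geometrically with $j$, and a chain of
helpers with overlapping sets of items. The seller is indifferent between two ways of pricing
each helper, and the special bidder buys what is left. The seller gains by making the first
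helper's prices depend on the special bidder's first value. To keep the special bidder honest,
he must then make a later helper's prices depend on a much less significant value, and so on
down the chain. An $\e$-truthful mechanism can stop when the stakes fall to $\e$. A truthful
mechanism cannot stop cheaply anywhere, and so must give up the initial gain, which is far
larger than $\e$.

If there are $N$ random values, each supported on two points, our bound is $\e^{O(1/N)}$.
Theorem~\ref{twopoint} gives a reduction with loss $O(nm^2\e^{1/(N+1)})$ for such priors, so
the optimal exponent is $\Theta(1/N)$.

Our results concern existence. We do not claim that the reduction of Section~\ref{smooth} runs
in polynomial time. Also, Theorem~\ref{main} does not exclude learning an exactly truthful
auction by some other route.

\paragraph{Related work.}
For one bidder, it suffices to discount all prices slightly. This argument is attributed to
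Nisan~\cite{BBHM}, and finer rates are studied in~\cite{BBC}. For independent bidders,
reductions from $\e$-BIC to BIC were developed in~\cite{DW,RW,COVZ}, using the matching
technique of~\cite{HKM,BH}. These reductions average over the other bidders' values, so they
do not yield dominant strategies. The robustness theorems of Brustle et al.~\cite{BCD}
likewise give only approximate dominant-strategy guarantees. The issue also arises when
auctions are designed by neural networks~\cite{DFNPR}. There, Wang et al.~\cite{WJP} achieve
exact truthfulness by adjusting prices until the bidders' menu choices are compatible, and
evaluate the revenue experimentally. To our knowledge, the question above had not been decided
in either direction.

We use several known tools. The link between truthfulness and convex utilities is due to
Rochet~\cite{Rochet}. Lemma~\ref{flow} is an instance of the flow-based duality of Cai et
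al.~\cite{CDW}, and Yao~\cite{Yao} analyzed optimal auctions with two-point values. The proof
of Theorem~\ref{twopoint} mixes in a strictly truthful mechanism, as in~\cite{NST,FKKV}.
Reasoning about marginals alone also underlies the recent lower bounds for
truthful-in-expectation scheduling~\cite{ACKKS,WXZ}.

\section{Preliminaries}\label{prelim}
There are $n$ additive bidders and $m$ items. Bidder $i$ has a private value $v_{ij}\in[0,1]$
for item $j$, and the profile $v$ is drawn from a prior $D$. We call $D$ a {\em product prior}
if the $nm$ values are independent, and a {\em two-point prior} if moreover each is supported
on at most two points. An {\em assignment} is a set of bidder--item pairs that uses each item
at most once. In Section~\ref{smooth}, the feasible assignments may form any downward-closed
family. Elsewhere, all assignments are feasible.

We describe a randomized mechanism $M$ by the probability $x_{ij}(v)$ that $i$ receives $j$,
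and by the expected payment $p_i(v)$. Let $u_i(v)=v_i\cdot x_i(v)-p_i(v)$ and
$\Rev(M)=\E_{v\sim D}\sum_ip_i(v)$. All mechanisms are assumed measurable.

\begin{definition}
$M$ is {\em $\e$-truthful} if for every $i$, and all $v,v'$ that differ only in $i$'s values,
\begin{equation}\label{ic}
u_i(v')\ \geq\ u_i(v)+x_i(v)\cdot(v'_i-v_i)-\e .
\end{equation}
It is {\em truthful} if this holds with $\e=0$, and {\em individually rational} (IR) if
$u_i\geq0$ for all $i$.
\end{definition}

Thus, truthfulness holds for all bids of the others, in expectation over the mechanism's coins.
Adding two instances of \eqref{ic} shows that a truthful mechanism satisfies
{\em weak monotonicity}: $(x_i(v')-x_i(v))\cdot(v'_i-v_i)\geq0$.

The next lemma allows us to work with marginals throughout. It is the packing counterpart of
the realization step in~\cite[Section 3]{MS}; see also~\cite{LS}.

\begin{lemma}\label{realize}
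Fix $v$. Suppose that $0\leq y\leq\bar y$, where $\bar y$ is the marginal vector of a lottery
over feasible assignments, and that $q_i\leq v_i\cdot y_i$ for all $i$. Then there is a lottery
over feasible assignments and payments with marginals $y$ and expected payments $q$, in which
no bidder ever pays more than his value.
\end{lemma}

\begin{proof}
Sample from the given lottery, and keep each pair $(i,j)$ with probability
$y_{ij}/\bar y_{ij}$. If $q_i\leq0$, charge $q_i$. Otherwise, charge $i$ the fraction
$q_i/(v_i\cdot y_i)$ of his value for the items he keeps.
\end{proof}

\begin{remark}\label{extend}
For a two-point prior, it suffices to define a mechanism on the support. If exactly one bidder
bids outside his support, give him the best among the empty outcome and the outcomes he could
get by bidding inside it, and give the others nothing. If several bidders do so, sell nothing.
This preserves $\e$-truthfulness and IR. Our lower bound uses only the constraints on the
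support.
\end{remark}

\section{A black-box reduction for smooth priors}\label{smooth}
For $\delta\in(0,1)$, let $\tilde v=(1-\delta)v+\delta\eta$, where $\eta$ is uniform on
$[0,1]^{nm}$. Say that $D$ is {\em $\kappa$-smooth} if for all $\delta$, the laws of $v\sim D$
and $\tilde v$ are within total variation distance $\kappa\delta$.

For example, a product of densities that each have total variation at most $B$ is
$nm(2B+1)$-smooth. Indeed, for one coordinate with density $f$ and for fixed $\eta$, the
distance is $\int_0^1\bigl(f(v)-(1-\delta)f(\tilde v)\bigr)^+dv\leq\delta+2B\delta$, since
$|\tilde v-v|\leq\delta$.

\begin{theorem}\label{smooththm}
Given an $\e$-truthful, IR mechanism $M$ on $[0,1]^{nm}$ with nonnegative payments, one can
construct a truthful, IR mechanism $M'$ such that, for every $\kappa$-smooth prior,
\[
\Rev(M')\ \geq\ \Rev(M)-O\bigl((nm^2+m\kappa)\,\e^{1/3}\bigr).
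\]
\end{theorem}

\begin{proof}
Let $\delta=\e^{1/3}$. Since $\sum_ip_i\in[0,m]$, we may assume that $0<\delta\leq\frac12$.
The mechanism $M'$ is defined as follows.
\begin{enumerate}
\item Fix a finite set $G\subseteq[0,1]^m$ that is within $\ell_1$-distance $\e$ of every point
of the cube, and let
\[
U_i(v)=\max\Bigl\{0,\ \max_{b\in G}\bigl(v_i\cdot x_i(b,v_{-i})-p_i(b,v_{-i})\bigr)\Bigr\}.
\]
As a function of $v_i$, this is convex, with partial derivatives in $[0,1]$ and values in
$[0,m]$.
\item Let $y_i(v)=\E_\eta[\nabla_iU_i(\tilde v)]$, where $\nabla_i$ is the gradient in $i$'s
coordinates; it exists almost surely. Let $\bar U_i(v)=\E_\eta[U_i(\tilde v)]/(1-\delta)$ and
$q_i(v)=v_i\cdot y_i(v)-\bar U_i(v)$.
\item Let $Z=1+5nm\delta$. Output a lottery with marginals $y(v)/Z$ and expected payments
$q(v)/Z$.
\end{enumerate}
Averaging the subgradient inequality for $U_i$ over $\eta$ gives
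$\bar U_i(v')\geq\bar U_i(v)+y_i(v)\cdot(v'_i-v_i)$ whenever $v'_{-i}=v_{-i}$. Also
$\bar U_i\geq0$. So $M'$ is truthful and IR, provided that step 3 can be carried out.

In Lemma~\ref{close}, we show that $|y_{ij}(v)-\E_\eta x_{ij}(\tilde v)|\leq5\delta$ for all
$v,i,j$. Consider the lottery that runs $M$ on $\tilde v$ with probability $1/Z$, and outputs
each single pair $(i,j)$ with probability $5\delta/Z$. (If the pair is infeasible, then
$x_{ij}\equiv0$ and so $y_{ij}=0$, and we output nothing instead.) Its marginals dominate
$y/Z$, so Lemma~\ref{realize} applies.

It remains to bound the revenue. By Lemma~\ref{close},
$v_i\cdot y_i(v)\geq\E_\eta[\tilde v_i\cdot x_i(\tilde v)]-6m\delta$. Since
$U_i\leq u_i+\e$, we have $\bar U_i(v)\leq\E_\eta u_i(\tilde v)+\e+2m\delta$. Therefore
$q_i(v)\geq\E_\eta p_i(\tilde v)-9m\delta$. Smoothness now gives
$\E\sum_iq_i\geq\Rev(M)-m\kappa\delta-9nm\delta$, and dividing by $Z$ lowers this bound by at
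most $5nm^2\delta$.
\end{proof}

\begin{lemma}\label{close}
For all $v,i,j$, we have $|y_{ij}(v)-\E_\eta x_{ij}(\tilde v)|\leq5\delta$.
\end{lemma}

\begin{proof}
We first note that $u_i-3\e\leq U_i\leq u_i+\e$. The upper bound follows from
$\e$-truthfulness and IR. For the lower bound, take $b\in G$ within distance $\e$ of $v_i$.
Then \eqref{ic} gives $u_i(b,v_{-i})\geq u_i(v)-2\e$, and $U_i(v)\geq u_i(b,v_{-i})-\e$.

Condition on all coordinates of $\eta$ except $\eta_{ij}$, so that $\tilde v_{ij}$ is uniform
on an interval $[s,s+\delta]$. Write $U,u,x$ for $U_i,u_i,x_{ij}$ as functions of this
coordinate. Let $I=U(s+\delta)-U(s)$ and $X=\int_s^{s+\delta}x$. It suffices to show that
$|I-X|\leq5\delta^2$. Let $\tau=\delta^2$ and
\[
J=\int_s^{s+\delta-\tau}\frac{u(r+\tau)-u(r)}{\tau}\,dr .
\]
This is the average of $u$ on $[s+\delta-\tau,s+\delta]$ minus its average on $[s,s+\tau]$, so
$|J-I|\leq\tau+4\e$. By \eqref{ic}, the integrand lies between $x(r)-\e/\tau$ and
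$x(r+\tau)+\e/\tau$, so $|J-X|\leq\tau+\delta\e/\tau$. Hence
$|I-X|\leq3\delta^2+4\delta^3\leq5\delta^2$.
\end{proof}

\section{A lower bound for product priors}\label{lower}
We now show that independence cannot take the place of smoothness.

\begin{theorem}\label{main}
For every integer $T\geq1$ and every sufficiently small $\e>0$, there is a two-point prior with
$2T$ bidders and $3T$ items, and an $\e$-truthful, IR mechanism $M$, such that every truthful,
IR mechanism $M'$ satisfies
\[
\Rev(M')\ \leq\ \Rev(M)-\frac{\e^{5/(3T+4)}}{528\,T^3}.
\]
\end{theorem}

Given $f$ and $\gamma>0$, fix $T$ with $5/(3T+4)<\gamma$ and let $\e\to0$. The loss then
exceeds $f(2T,3T)\,\e^\gamma$, which answers the question of~\cite{GW} in the negative.

In Section~\ref{gadgets}, we describe the two kinds of helpers. In Section~\ref{chain}, we
chain them together and decompose the revenue into single-bidder problems.
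Sections~\ref{approx} and~\ref{exact} then analyze $M$ and $M'$. Throughout,
$\theta=1/(64T^2)$ and $r=\theta/(1-\theta)$. We allow values in $[0,66T^2]$ and rescale at
the end.

\subsection{Cores and wires}\label{gadgets}
A {\em helper} is a bidder who has a small set of items of his own and values all other items
at $0$. We may assume that he never receives the other items. His value for his item $j$ is
either {\em low}, $\lambda_j$, or {\em high}, $\lambda_j+\Delta$, with odds
$o_j=\Pr[\text{high}]/\Pr[\text{low}]$. We identify his type with the set $S$ of his high
items. A {\em menu} is a truthful, IR mechanism $(x(S),p(S))$ for this bidder alone, with
utility $u(S)$.

Say that positive numbers $d_j(S)$, defined for his items $j\notin S$, are {\em balanced} if
\begin{equation}\label{bal}
\sum_{j\in S}\frac{d_j(S-j)}{o_j}=1+\sum_{j\notin S}d_j(S)\qquad\text{for all }S\neq\es .
\end{equation}
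They define {\em virtual values} $\varphi_j(S)=\lambda_j+\Delta$ for $j\in S$, and
$\varphi_j(S)=\lambda_j-\Delta d_j(S)$ for $j\notin S$. Call a menu {\em tight} if $u(\es)=0$
and $u(S+j)-u(S)=\Delta x_j(S)$ whenever $j\notin S$.

\begin{lemma}\label{flow}
If $d$ is balanced, then every menu satisfies $\E\,p(S)\leq\E\sum_j\varphi_j(S)x_j(S)$, with
equality if and only if it is tight.
\end{lemma}

\begin{proof}
Multiply \eqref{bal} by $\Pr[S]\,(u(S)-u(\es))$ and sum over $S$. Since
$\Pr[S]/o_j=\Pr[S-j]$ for $j\in S$, we obtain
\[
\E\,u(S)=u(\es)+\E\sum_{j\notin S}d_j(S)\bigl(u(S+j)-u(S)\bigr).
\]
IR gives $u(\es)\geq0$, and \eqref{ic} gives $u(S+j)-u(S)\geq\Delta x_j(S)$. The payment is
the value minus the utility, so the lemma follows.
\end{proof}

In the posted-price menus below, an indifferent bidder buys.

\paragraph{Wires.}
A {\em wire} has two items $c,a$, with $\Delta=2$, $o_c=r$, $o_a=1/r$ and $\lambda_j=1+o_j$.
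For $\{j,k\}=\{c,a\}$, set $d_j(\{k\})=o_j/2$ and $d_j(\es)=o_j(1+o_k/2)$. These numbers
satisfy \eqref{bal}, and give
\[
\varphi_j(\{k\})=1,\qquad\varphi_j(\es)<1 .
\]
The menu $\Wm(\beta)$ offers, with probability $\beta$, the bundle $\{c,a\}$ at price
$\lambda_c+\lambda_a+2$. Otherwise, it offers each item at its high value. So the wire always
receives his high items. If he has exactly one high item, he also receives the other with
probability $\beta$. His utility is $2\beta$ at type $\{c,a\}$ and $0$ elsewhere, so
$\Wm(\beta)$ is tight.

\paragraph{Cores.}
A {\em core} has three items $a,b,c$, with $\Delta=1$, $o_a=o_b=r$ and $o_c=1/r$. Let
\[
\rho_1=1-\tfrac{\theta}{4},\qquad\rho_0=1+\tfrac{1-\theta}{4},\qquad
\lambda_a=\lambda_b=1+\rho_1r\bigl(1+\tfrac r2\bigr),\qquad\lambda_c=\rho_0 .
\]
All values of a core are below $3$, whereas the high values of a wire exceed $3$.

The menu $\Cm(\alpha)$ offers, with probability $\alpha$, the bundle $\{a,b,c\}$ at price
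$\lambda_a+\lambda_b+\lambda_c+1$. Otherwise, it offers $\{a,b\}$ at price
$\lambda_a+\lambda_b+1$ and, separately, $c$ at price $\lambda_c+1$. The marginals are as
follows.
\[
\begin{array}{c|cccc}
S&\es&\{c\}&\{a\},\ \{b\},\ \{a,b\}&\text{all other types}\\ \hline
(x_a,x_b,x_c)&(0,0,0)&(\alpha,\alpha,1)&(1,1,\alpha)&(1,1,1)
\end{array}
\]

\begin{lemma}\label{core}
For every $\alpha\in[0,1]$, the menu $\Cm(\alpha)$ maximizes $\E[p-x_a-x_b-x_c]$ among all
menus for a core. Every maximizer satisfies $x_a(\{c\})=x_b(\{c\})=x_c(\{a,b\})$.
\end{lemma}

\begin{proof}
Let $\rho(S)=\rho_1$ if $c\in S$, and $\rho(S)=\rho_0$ otherwise. Set
\[
d_a(S)=\begin{cases}\rho(S)\,r/2&\text{if }b\in S,\\ \rho(S)\,r(1+r/2)&\text{if }b\notin S,\end{cases}
\qquad
d_c(S)=\begin{cases}(1-\theta)/4&\text{if }S\neq\es,\\ 1/r+\rho_1(2+r)&\text{if }S=\es,\end{cases}
\]
and define $d_b$ symmetrically to $d_a$. Using $r(1-\theta)=\theta$, both sides of \eqref{bal}
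take the following values. The remaining types are symmetric.
\[
\begin{array}{c|ccccc}
S&\{a,b,c\}&\{a,c\}&\{c\}&\{a,b\}&\{a\}\\ \hline
&1&1+\rho_1r/2&1+\rho_1r(2+r)&\rho_0&\rho_0(1+r/2)
\end{array}
\]
Since $\rho_0/2<\rho_1<\rho_0$, the virtual values fall into three groups.
\begin{itemize}
\item All three virtual values at type $\es$ are below $1$.
\item We have $\varphi_a(\{c\})=\varphi_b(\{c\})=1$, and $\varphi_c(S)=1$ for
$S=\{a\},\{b\},\{a,b\}$.
\item All other virtual values exceed $1$.
\end{itemize}
By Lemma~\ref{flow}, the objective is at most $\E\sum_j(\varphi_j-1)^+$. Equality holds exactly
when the menu is tight, has $x_j=0$ wherever $\varphi_j<1$, and has $x_j=1$ wherever
$\varphi_j>1$.

The utility under $\Cm(1)$ is $(|S|-1)^+$, and under $\Cm(0)$ it is the indicator of
$\{a,b\}\subseteq S$. So both menus, and hence all $\Cm(\alpha)$, meet these conditions.

Consequently, every maximizer meets them. Use tightness to compute $u(\{a,b,c\})$, adding the
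items in the orders $(c,a,b)$, $(c,b,a)$ and $(a,b,c)$. The results are $1+x_a(\{c\})$,
$1+x_b(\{c\})$ and $1+x_c(\{a,b\})$, so these are equal.
\end{proof}

\subsection{The instance and a decomposition of its revenue}\label{chain}
There are $m=3T$ items, named $a_t=3t-2$, $b_t=3t-1$ and $c_t=3t$ for $t=1,\ldots,T$. There are
$2T-1$ helpers, in the order
\[
C_1,\ W_1,\ C_2,\ \ldots,\ W_{T-1},\ C_T .
\]
Here $C_t$ is a core with items $a_t,b_t,c_t$, and $W_t$ is a wire with items $c_t,a_{t+1}$. We
use $h$ to denote a profile of helper types.

Define $K$ by $\e=K^{-m-4}$, and let $g_j=K^{-j-4}$. The special bidder, bidder $0$, has value
$1+g_j\xi_j$ for item $j$, where $\xi\in\{0,1\}^m$. Let $\xi^*$ be $1$ on the items $c_t$ and
$0$ elsewhere. The bit $\xi_1$ is uniform, and for $j>1$ we have $\xi_j=\xi^*_j$ with
probability $1-\theta$. All values are independent. We write $z$ for bidder $0$'s marginals,
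and $|z|=\sum_jz_j$.

Consider the simpler problem in which bidder $0$ pays $1$ for each item he receives. This is
the linear program
\begin{equation}\tag{P}\label{lp}
\max\ \ \E_h\Bigl[|z(h)|+\sum_{\text{helpers }i}p_i(h)\Bigr]
\end{equation}
over marginals and payments indexed by $h$. The constraints are that the marginals are
nonnegative, that each item is allocated with total probability at most $1$, and that
truthfulness and IR hold for the helpers. Note that \eqref{lp} does not depend on $K$. Let $R$
be its optimal value.

To solve \eqref{lp}, let $\pi_j(h)$ be the wire's value for $j$ if some wire is high on $j$,
and $1$ otherwise. Let $\pi^t=(\pi_{a_t},\pi_{b_t},\pi_{c_t})$, which depends only on the
wires' types. Call a menu for $C_t$ {\em optimal} if it maximizes $\E[p-\pi^t\cdot x]$.

There is always an optimal menu that never allocates an item $j$ with $\pi_j>1$. To see this,
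fix either value $v_j$ of the core for $j$, remove $j$ from his allocation, and lower his
payment by $v_jx_j$. This gives a menu for his remaining items. Since $v_j<3<\pi_j$, the
objective conditional on $v_j$ does not decrease. By independence, we may use the better of the
two resulting menus for both values of $v_j$. Repeat for each such $j$. For each $\pi^t$, fix
one optimal menu of this kind and call it the {\em default menu}.

\begin{lemma}\label{decomp}
A feasible solution of \eqref{lp} is optimal if and only if the following hold.
\begin{enumerate}
\item[(i)] For all types of the other helpers, each wire faces a tight menu and each core faces
an optimal menu.
\item[(ii)] Every item is always fully allocated, a wire of type $\es$ receives nothing, and
$z_j=0$ whenever $\pi_j>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Bound the wires' payments by Lemma~\ref{flow}. A wire's virtual value for $j$ equals $\pi_j$,
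except at type $\es$, where it is smaller. Also $1\leq\pi_j$. Hence the objective is at most
\[
\E\sum_j\pi_j+\sum_t\E\bigl[p_{C_t}-\pi^t\cdot x_{C_t}\bigr],
\]
with equality exactly when the wires' menus are tight and (ii) holds. This bound is largest
exactly when all the cores' menus are optimal. Finally, (i) and (ii) can be met together: give
the cores their default menus, give the wires $\Wm(0)$, and give the rest to bidder $0$.
\end{proof}

Say that $C_t$ is {\em at rest} if his type is $\{c_t\}$, and has {\em fired} if it is
$\{a_t\}$, $\{b_t\}$ or $\{a_t,b_t\}$. Say that $W_t$ is at rest if his type is $\{a_{t+1}\}$,
and has fired if it is $\{c_t\}$. A profile $h$ is at {\em stage $k$} if the first $k$ helpers
have fired and the others are at rest. The instance has $8T-2$ random values, so a union bound
gives
\begin{equation}\label{likely}
\Pr\bigl[\text{$h$ is at stage $0$, and $\xi_j=\xi_j^*$ for all $j>1$}\bigr]
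\ \geq\ 1-8T\theta\ =\ 1-\tfrac1{8T}.
\end{equation}

Let $P_t$ and $Q_t$ be the profiles at stages $2t-2$ and $2t-1$ in which every fired core $C_s$
has type $\{a_s,b_s\}$. For a solution of \eqref{lp}, let $\alpha_t$ be the probability that
$C_t$ receives $b_t$ at $P_t$. Let $\beta_t$ be the probability that $W_t$ receives $c_t$ at
$Q_t$, with $\beta_0=\beta_T=0$.

\begin{lemma}\label{face}
Every optimal solution of \eqref{lp} satisfies, for all $t$,
\begin{gather}
z_{a_t}(P_t)=1-\alpha_t-\beta_{t-1},\qquad z_{b_t}(P_t)=1-\alpha_t,\qquad
z_{c_t}(Q_t)=1-\alpha_t-\beta_t,\label{left}\\
z_j(P_t)=0\ \text{ for }j<a_t,\qquad z_j(Q_t)=0\ \text{ for }j<c_t.\label{blocked}
\end{gather}
\end{lemma}

\begin{proof}
We use Lemma~\ref{decomp}. The profiles $P_t$ and $Q_t$ differ only in the type of $C_t$, and
both have $\pi^t=(1,1,1)$. By Lemma~\ref{core}, $C_t$ receives $a_t$ at $P_t$, and $c_t$ at
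$Q_t$, with probability $\alpha_t$.

The profiles $Q_t$ and $P_{t+1}$ differ only in the type of $W_t$. His menu is tight and gives
nothing to type $\es$. Computing $u(\{c_t,a_{t+1}\})$ in both orders shows that he receives
$a_{t+1}$ at $P_{t+1}$ with probability $\beta_t$. Since all items are fully allocated,
\eqref{left} follows.

In each case of \eqref{blocked}, some helper is high on $j$. If $z_j>0$, move this probability
to him, and charge him his high value for it. His utility is unchanged, and none of his other
types finds this report more attractive than before. The objective strictly increases, a
contradiction.
\end{proof}

\subsection{An $\e$-truthful mechanism}\label{approx}

\begin{lemma}\label{good}
If $K\geq T$, there is an $\e$-truthful, IR mechanism $M$ with
$\Rev(M)\geq R+\frac{7g_1}{32T}$.
\end{lemma}

\begin{proof}
Call a helper {\em live} if all earlier helpers have fired and all later ones are at rest. This
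does not depend on his own type. Let $A_t=t/(2T)$, and given bidder $0$'s report $\xi$, set
\[
\alpha_t=A_t(1-\xi_{a_t})\quad(1\leq t\leq T),\qquad
\beta_t=A_t\,\xi_{a_t}\quad(1\leq t<T),\qquad\beta_0=0 .
\]
Offer $\Cm(\alpha_t)$ to $C_t$ if he is live, and his default menu otherwise. Offer
$\Wm(\beta_t)$ to $W_t$ if he is live, and $\Wm(0)$ otherwise. Bidder $0$ receives what is
left. No helper influences his own menu, so truthfulness and IR hold for the helpers.

A live helper's marginals depend on $\xi$ only if he is at rest or has fired, that is, only if
$h$ is at some stage. At all other profiles, the wires receive exactly their high items, and no
core receives these. So the marginals there are feasible and independent of $\xi$. At stage
$k$, only the $k$th and $(k+1)$st helpers are live. The same reasoning then applies to all
items except the following.
\begin{itemize}
\item At stage $2t-2$, we have $z_{a_t}=1-\alpha_t-\beta_{t-1}$ and $z_{b_t}=1-\alpha_t$.
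\item At stage $2t-1$ with $t<T$, we have $z_{c_t}=1-\alpha_t-\beta_t=1-A_t$.
\item At stage $2T-1$, we have $z_{c_T}=1-\alpha_T$.
\end{itemize}
These quantities are nonnegative, as $A_t\leq\frac12$. So the marginals are always feasible. A
live core has $\pi^t=(1,1,1)$, so by Lemmas~\ref{core} and~\ref{decomp}, we obtain an optimal
solution of \eqref{lp} for every $\xi$.

Bidder $0$ pays $|z|$. At stage $2t-2$, he also pays the nonnegative surcharge
$g_{a_t}\xi_{a_t}(A_t-\beta_{t-1})$. Without a surcharge, his utility is
$\sum_jg_j\bar\xi_jz_j\geq0$, where $\bar\xi$ is his true type. Outside the even stages, this
depends on his report only at stage $2T-1$, where a lie gains at most $g_m=\e$.

Now consider stage $2t-2$, and write $a,b,\beta$ for $a_t,b_t,\beta_{t-1}$. His utility is a
nonnegative term that does not depend on his report, plus
\[
g_a\bar\xi_a(A_t\xi_a-\beta)+g_b\bar\xi_bA_t\xi_a-g_a\xi_a(A_t-\beta).
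\]
Here $\beta\in\{0,A_{t-1}\}$ also depends on the report.
\begin{itemize}
\item If $\bar\xi_a=1$, every report with $\xi_a=1$ yields $g_b\bar\xi_bA_t\geq0$. Every other
report yields $-g_a\beta\leq0$.
\item If $\bar\xi_a=0$, every report with $\xi_a=0$ yields $0$. Every other report yields at
most $\frac{g_a}{2K}-\frac{g_a}{2T}\leq0$.
\end{itemize}
So $M$ is $\e$-truthful and IR. Its revenue is $R$ plus the expected surcharge. By
\eqref{likely}, stage $0$ alone contributes at least
$\frac78\cdot\frac12\cdot g_1A_1=\frac{7g_1}{32T}$.
\end{proof}

\subsection{The revenue of truthful mechanisms}\label{exact}
In this subsection, the constants in $O(\cdot)$ depend only on $T$. We write $X\lesssim Y$ for
$X\leq Y+O(1/K)$. We need the following consequence of Hoffman's error bound~\cite{Hoffman}.
For every linear program with a finite optimum, there is a constant $L$ such that every
feasible point with objective within $\ell$ of the optimum is within $\ell_\infty$-distance
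$L\ell$ of an optimal point.

\begin{lemma}\label{bad}
Every truthful, IR mechanism $M'$ satisfies
$\Rev(M')\leq R+g_1\bigl(\frac1{16T}+O(1/K)\bigr)$.
\end{lemma}

\begin{proof}
We may assume that $\Rev(M')\geq R$. For each $\xi$, the mechanism induces a feasible solution
of \eqref{lp}. Let its value be $R-\ell(\xi)$, so that $\ell(\xi)\geq0$. Write $z(\xi,h)$,
$\alpha_t(\xi)$ and $\beta_t(\xi)$ for its coordinates.

Let $\xi^0$ and $\xi^1$ denote $\xi$ with its first bit set to $0$ and $1$. Bidder $0$'s utility
is nonnegative at $\xi^0$, and so by \eqref{ic} it is at least $g_1z_1(\xi^0,h)$ at $\xi^1$.
His value is at most $|z|+g_1\xi_1z_1+mg_2$. Therefore
\begin{equation}\label{revbound}
\Rev(M')\ \leq\ R-\E\,\ell(\xi)+\frac{g_1}{2}\,\E\bigl[z_1(\xi^1,h)-z_1(\xi^0,h)\bigr]+mg_2 .
\end{equation}
It follows that $\E\,\ell(\xi)=O(g_1)$. Each $\xi$ has probability at least $\theta^m$, so
$\ell(\xi)=O(g_1)=O(K^{-5})$ for all $\xi$. Since \eqref{lp} does not depend on $K$, Hoffman's
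bound shows that \eqref{left} and \eqref{blocked} hold for every $\xi$, up to an error of
$O(K^{-5})$.

\medskip\noindent{\bf Claim 1}:
Let $(j,h)$ be one of $(a_t,P_t)$, $(b_t,P_t)$, $(c_t,Q_t)$. Suppose that $\xi_j=0$ and
$\xi'_j=1$, and that $\xi,\xi'$ agree on all items $k<j-4$. If $j=b_t$, suppose also that they
agree on $a_t$. Then $z_j(\xi,h)\lesssim z_j(\xi',h)$.

\smallskip
Indeed, weak monotonicity for bidder $0$ gives
\[
\sum_k\frac{g_k}{g_j}\,(\xi'_k-\xi_k)\bigl(z_k(\xi',h)-z_k(\xi,h)\bigr)\ \geq\ 0 .
\]
A term with $k>j$ is at most $1/K$. A nonzero term with $k<j$ has $g_k/g_j\leq K^4$, and both
its marginals are $O(K^{-5})$ by \eqref{blocked}. This proves the claim.

\medskip\noindent{\bf Claim 2}:
Suppose that $\xi$ and $\xi'$ both equal $\xi^*$ on all items $k\geq b_t$, and agree with each
other on all items $k<a_t-3$. Then $|\alpha_t(\xi)-\alpha_t(\xi')|=O(1/K)$.

\smallskip
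We use downward induction on $t$. Let $\zeta$ be obtained from $\xi$ by setting
\[
\zeta_{a_t}=\xi'_{a_t},\qquad\zeta_{b_t}=1,\qquad\zeta_{c_t}=0,\qquad
\zeta_{a_{t+1}}=1\ \text{ (if $t<T$)}.
\]
The last three settings are the opposites of those in $\xi$ and $\xi'$. We apply Claim 1 three
times, and translate each conclusion using \eqref{left}.

First, if $t<T$, apply it to $(a_{t+1},P_{t+1})$ and the pair $\xi,\zeta$. This gives
\[
\alpha_{t+1}(\zeta)+\beta_t(\zeta)\ \lesssim\ \alpha_{t+1}(\xi)+\beta_t(\xi).
\]
The vectors $\xi,\zeta$ equal $\xi^*$ from $b_{t+1}$ onward, and agree before
$a_t=a_{t+1}-3$. By induction, $|\alpha_{t+1}(\xi)-\alpha_{t+1}(\zeta)|=O(1/K)$. Hence
$\beta_t(\zeta)\lesssim\beta_t(\xi)$. This also holds for $t=T$, since $\beta_T=0$.

Second, apply it to $(c_t,Q_t)$ and the pair $\zeta,\xi$. This gives
\[
\alpha_t(\xi)+\beta_t(\xi)\ \lesssim\ \alpha_t(\zeta)+\beta_t(\zeta),
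\]
and so $\alpha_t(\xi)\lesssim\alpha_t(\zeta)$.

Third, apply it to $(b_t,P_t)$ and the pair $\xi',\zeta$, which agree on $a_t$ and on all items
before $a_t-3=b_t-4$. This gives $\alpha_t(\zeta)\lesssim\alpha_t(\xi')$.

Thus $\alpha_t(\xi)\lesssim\alpha_t(\xi')$. Exchanging the roles of $\xi$ and $\xi'$ proves the
claim.

\medskip
By Claim 2 with $t=1$ and \eqref{left}, we have $z_1(\xi^1,P_1)-z_1(\xi^0,P_1)=O(1/K)$ when
$\xi_j=\xi_j^*$ for all $j>1$. As $P_1$ is the only profile at stage $0$, \eqref{likely} shows
that the last expectation in \eqref{revbound} is at most $\frac1{8T}+O(1/K)$. Since
$g_2=g_1/K$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
As $\e\to0$, we have $K\to\infty$. So for small $\e$, Lemmas~\ref{good} and~\ref{bad} give
\[
\Rev(M)-\Rev(M')\ \geq\ g_1\Bigl(\frac5{32T}-O(1/K)\Bigr)\ \geq\ \frac{g_1}{8T},
\qquad\text{where }g_1=\e^{5/(3T+4)}.
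\]
All values are at most $3+1/r\leq66T^2$. Dividing values and payments by $66T^2$ places the
values in $[0,1]$, keeps $M$ $\e$-truthful, and yields the stated gap.
\end{proof}

The construction uses a constant number of random values for each scale $g_j$. The next
theorem, proved in Appendix~\ref{append}, shows that the resulting exponent is optimal up to a
constant factor.

\begin{theorem}\label{twopoint}
Let $D$ be a two-point prior in which $N$ values are non-constant. For every $\e$-truthful, IR
mechanism $M$, there is a truthful, IR mechanism $M'$ with
$\Rev(M')\geq\Rev(M)-O\bigl(nm^2\e^{1/(N+1)}\bigr)$.
\end{theorem}

\appendix

\section{Proof of Theorem~\ref{twopoint}}\label{append}
Let $\eta=\e^{1/(N+1)}$ and $\mu=6nm\eta$. We may assume that $0<\mu<1$, since
$\Rev(M)\leq m$. The {\em gap} of a value is the distance between its two support points, or
$0$ if it is constant. The $N+1$ open intervals $(\e\eta^{-k},\e\eta^{-k-1})$, for
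$k=0,\ldots,N$, are disjoint. So one of them, say $(\tau,\tau/\eta)$, contains no gap. Note
that $\e\leq\tau\leq\eta$. Call a value {\em small} if its gap is at most $\tau$, and
{\em large} otherwise. By Remark~\ref{extend}, it suffices to consider bids in the support.

Let $M_1$ replace every small value by a fresh sample from its prior, run $M$, and refund
$m\tau$ to each bidder. The replacement changes a bidder's value for any outcome by at most
$m\tau$. So $M_1$ is IR, and a lie gains at most $\e+2m\tau\leq3m\tau$. By independence,
$\Rev(M_1)=\Rev(M)-nm\tau$.

Let $M_2$ pick a uniformly random bidder. For each of his large values, it offers him that item
at the midpoint of the two support points. This is a threshold mechanism in the sense
of~\cite{MS}. It is IR, and misreporting any large value costs the bidder at least
$\tau/(2n\eta)$ in expectation.

The mechanism $M'$ runs $M_2$ with probability $\mu$, and $M_1$ otherwise. A lie about small
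values alone has no effect. Any other lie gains at most $3m\tau-\mu\tau/(2n\eta)=0$. So $M'$ is
truthful and IR, and it loses at most $\mu m+nm\tau=O(nm^2\eta)$ in revenue. \qed

\end{document}
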